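\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hy}{\mathbb H}
\newcommand{\T}{\mathcal T}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Cusped hyperbolic manifolds and their CAT(0) spines:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Aitchison's theorem that a cusped hyperbolic $3$-manifold of finite volume carries a canonical complete piecewise Euclidean CAT(0) metric, with product cusps and a CAT(0) spine. The proof has three features:
\begin{description}
\item[(a)] The universal cover is the boundary of one convex polyhedron in Minkowski space. The Euclidean half-spaces, their gluing, the deformation to the hyperbolic metric and the weighted points are all read off from it.
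\item[(b)] The link condition for the spine follows from the Cauchy--Schwarz inequality and one identity for a Hermitian form. There is no Epstein--Penner decomposition, no polar duality and no smooth approximation.
\item[(c)] The manifold is CAT(0) because it is obtained from the spine by attaching half-spaces along convex subsets.
\end{description}
The same proof works in every higher dimension.
\end{abstract}

{\footnotesize 2020 MSC. Primary: 57K32, 53C23; Secondary: 20F67, 52B70}

\section{Introduction}

Hyperbolic manifolds are smooth objects, yet much of what we know about them comes from cutting them into polyhedra. It is natural to ask whether the pieces can be flattened, so that all of the curvature moves into the seams and none of it becomes positive. Charney, Davis and Moussong \cite{CDM} showed that they can, using the convex hull in Minkowski space of an auxiliary net of points. For a manifold with cusps, the earlier convex hull construction of Epstein and Penner \cite{EP} needs no net, but its Euclidean metric is incomplete. Aitchison \cite{Ai} found that flattening the Ford domains gives a metric that is canonical, complete and CAT(0), and that the Ford spine becomes CAT(0) as well.

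The difficulty in his theorem is the curvature bound. He passes to the Epstein--Penner decomposition and identifies the vertex links of the spine and of the manifold with the polar duals and completed polar duals of its ideal cells. He then applies theorems of Rivin \cite{Ri2} and Charney--Davis \cite{CD}. In dimension three, the inequality needed from Rivin's theorem can be obtained by counting angles in a planar Delaunay triangulation (compare \cite{Ri1}). This still requires the dual cells and the identification of the links, and it is special to that dimension.

A second approach would use general results on convex hypersurfaces in Minkowski space, such as those of Milka \cite{Mi}, of \cite{CDM}, or of Belraouti \cite{Be}. The shortest argument of this kind that we know is sketched by Lebedeva and Petrunin \cite[Section 4]{LP}. It smooths the hypersurface and applies the Gauss equation and the Cartan--Hadamard theorem. It then needs the intrinsic metrics to converge to that of the original hypersurface, which in our situation is degenerate on every facet.

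Our proof uses neither duality nor approximation. A geodesic in the spine is a polygonal line in Minkowski space, and by Cauchy--Schwarz it turns towards the future at each corner. A closed polygon on the unit sphere of Minkowski space that always turns towards the future has length at least $2\pi$, by a calculation of a few lines. This is the link condition. The whole curvature argument is in Section~\ref{sec:cat}, and it rests only on textbook facts about CAT(0) spaces. We use no result of \cite{Ai}.

\section{Acknowledgement}

The theorem, the metric, the choice of cusps and the deformation are Aitchison's; he credits Wildberger with a remark on the deformation. Horoballs are encoded by null vectors as in \cite{EP}. Our polyhedron is dual to the convex hull considered there. It is also the closure of a regular domain in the sense of Bonsante \cite{Bo}, and the spine is its initial singularity. Lemma~\ref{lem:corner} is a polyhedral form of Liberman's lemma, whose Lorentzian version is in \cite{Mi}. The collapse of null rays, and the use of Liberman's lemma to find convex subsets, both appear in \cite{LP}.

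The bound $2\pi$ in Lemma~\ref{lem:closed} goes back to Hodgson and Rivin \cite{HR} for geodesics on polar duals. Langevin and Solanes \cite{LS} proved it for smooth curves, by a conformal normalization, a reduction to the hyperbolic plane and the Gauss--Bonnet formula. The real part of our curve $\zeta$ is one of their involutes. What is new here, as far as we know, is the identity \eqref{eq:key}, which replaces those arguments, and the resulting proof of Aitchison's theorem.

\section{Preliminaries and notation}

Fix $n\ge3$. Minkowski space $\R^{n,1}$ has the form $\ip xy=-x_0y_0+x_1y_1+\dots+x_ny_n$. We write
\[
Q(x)=\ip xx,\qquad J=\{x : Q(x)\le0,\ x_0\ge0\},\qquad \Hy^n=\{x\in J : Q(x)=-1\}.
\]
Thus $J$ is the closed future cone. For nonzero $a,b\in J$ we have
\begin{equation}\label{eq:J}
\ip ab\le0,\quad\text{with equality only if $a$ and $b$ are proportional null vectors.}
\end{equation}
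A nonzero null vector $v\in J$ defines the horoball $B_v=\{y\in\Hy^n:-\ip yv\le1\}$. A point $y$ outside $B_v$ is at distance $\log(-\ip yv)$ from it.

Let $M=\Hy^n/\Gamma$ be a complete hyperbolic manifold of finite volume with $p\ge1$ cusps.

\begin{defn}
A \emph{cusp system} $\T$ is a choice of embedded, pairwise disjoint, closed horoball neighbourhoods of the $p$ cusps.
\end{defn}

A cusp system lifts to disjoint horoballs $B_v$, indexed by a $\Gamma$-invariant set $V$ of null vectors. The following facts are standard \cite[Chapter 12]{Ra}.
\begin{description}
\item[(H1)] $V$ has $p$ orbits. The stabilizer $\Gamma_v$ acts freely and cocompactly on $\partial B_v$.
\item[(H2)] A bounded subset of $\Hy^n$ meets only finitely many $B_v$.
\item[(H3)] There is $D>0$ such that every point of $\Hy^n$ is within distance $D$ of some $B_v$.
\end{description}

Next let $K$ be a connected, locally finite complex of compact Euclidean polytopes with finitely many isometry types, and let $d$ be its length metric. The link $\Lk(\sigma)$ of a cell $\sigma$ is the piecewise spherical complex of unit vectors normal to $\sigma$ that point into cells containing $\sigma$. We need three facts from Bridson and Haefliger \cite{BH}.
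\begin{description}
\item[(C1)] $K$ is a complete geodesic space. A geodesic segment in $K$ or in a link consists of finitely many segments, each lying in a cell. If $x$ is in the relative interior of $\sigma$, and $e,e'\in\Lk(\sigma)$ are at distance $\theta\le\pi$, then $d(x+\lambda e,x+\lambda e')=2\lambda\sin(\theta/2)$ for small $\lambda>0$ \cite[Chapter I.7]{BH}.
\item[(C2)] (Gromov.) If $K$ is simply connected, and no link of a cell contains an isometrically embedded circle of length less than $2\pi$, then $K$ is CAT(0). This is \cite[II.5.4]{BH}, applied to the links in order of increasing dimension and then to $K$.
\item[(C3)] (Reshetnyak.) Gluing two complete CAT(0) spaces by an isometry between closed convex subsets gives a complete CAT(0) space that contains both isometrically \cite[II.11.1]{BH}.
\end{description}
As in \cite{Ai}, a manifold or spine is called CAT(0) when its universal cover is.

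\section{Statement of results}

\begin{thm}[Aitchison]\label{thm:main}
Let $M$ be a connected, complete hyperbolic $3$-manifold of finite volume with $p\ge1$ cusps.
\begin{enumerate}
\item $M$ has a canonical complete piecewise Euclidean CAT(0) metric. Its singular set is a finite connected graph, and each edge has cone angle $k\pi$ for an integer $k\ge3$.
\item In this metric the $i$th cusp is a product $T_i\times[0,\infty)$, where $T_i$ is a canonically scaled flat torus in the similarity class of that cusp.
\item Each $T_i$ is tiled by convex polygons $P_{i,j}$, and $M$ is obtained from $\coprod T_i\times[0,\infty)$ by identifying the polygons $P_{i,j}\times\{0\}$ isometrically in pairs.
\item The identified polygons form a CAT(0) spine of $M$.
\item Pythagoras' theorem gives a canonical deformation from the hyperbolic metric to the CAT(0) metric, through complete metrics of piecewise constant curvature.
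\item A canonical finite set of points $p_{i,j}\in T_i$, with weights in $(0,1)$, determines the tilings and the hyperbolic metric on $M$.
\item The universal cover is a union of Euclidean half-spaces, one for each horoball, glued isometrically along polygons that tile their boundary planes.
\end{enumerate}
\end{thm}

If $M$ is not orientable, some $T_i$ may be Klein bottles. We work in dimension $n$ with an arbitrary cusp system, so the $T_i$ are closed flat $(n-1)$-manifolds and the $P_{i,j}$ are polytopes. Theorem~\ref{thm:main} is the combination of Theorems~\ref{thm:exist}--\ref{thm:weights}, for $n=3$ and the cusp system of Section~\ref{sec:canon}.

\section{Ford domains in Minkowski space}

\begin{defn}
The \emph{Ford polyhedron} and its \emph{facets} are
\[
C=\{x\in\R^{n,1}: \ip xv\le-1\text{ for all }v\in V\},\qquad F_v=\{x\in C:\ip xv=-1\}.
\]
The \emph{Ford complex} $K$ is the set of points that lie in at least two facets.
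\end{defn}

\begin{prop}\label{prop:C}
$C$ is a locally finite convex polyhedron in the interior of $J$, and $Q\le-e^{-2D}$ on $C$. Radial projection is a $\Gamma$-equivariant homeomorphism $\partial C\to\Hy^n$.
\end{prop}

\begin{proof}
By (H2), all but finitely many of the inequalities defining $C$ hold strictly on any given compact subset of $\operatorname{int}J$. Likewise $m(y)=\min_v(-\ip yv)$ is a positive continuous function on $\Hy^n$, and $m\le e^D$ by (H3). Now
\[
C\cap\operatorname{int}J=\{\lambda y: y\in\Hy^n,\ \lambda\ge1/m(y)\}.
\]
On this set $Q\le-e^{-2D}$, so it is closed in $C$ as well as open. As $C$ is convex, the set is all of $C$. Hence $\partial C=\{y/m(y):y\in\Hy^n\}$.
\end{proof}

We identify $M$ with $\partial C/\Gamma$. The facet $F_v$ corresponds to the Ford domain of $B_v$, that is, to the points for which $B_v$ is a nearest horoball.

Fix $v\in V$, choose a null vector $v'$ with $\ip v{v'}=-1$, and let $E_v$ be the Euclidean space $\{v,v'\}^\perp$. The points of the hyperplane $\ip xv=-1$ are
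\[
x=v'+\xi+\tfrac12(|\xi|^2+s)\,v,\qquad \xi\in E_v,\ s\in\R .
\]
For points $x,\tilde x$ of this hyperplane,
\begin{equation}\label{eq:coord}
Q(x)=-s,\qquad Q(x-\tilde x)=|\xi-\tilde\xi|^2 .
\end{equation}
Changing $v'$ changes $\xi$ only by an isometry, so $\Gamma_v$ acts on $E_v$. For $s>0$ put $h=\sqrt s$. By \eqref{eq:coord}, the map $(\xi,h)\mapsto x/h\in\Hy^n$ pulls the hyperbolic metric back to $(|d\xi|^2+dh^2)/h^2$. It is the upper half-space model, with $B_v=\{h\ge1\}$.

For $w\in V\setminus\{v\}$, define $r_w>0$ by $r_w^2=-2/\ip vw$. Then $\frac12r_w^2w$ lies in our hyperplane and has coordinates $(p_w,0)$ for some $p_w\in E_v$. Applying \eqref{eq:coord} to $x$ and this point gives
\begin{equation}\label{eq:sphere}
-\ip xw=\frac{|\xi-p_w|^2+s}{r_w^2}.
\end{equation}
So $B_w=\{|\xi-p_w|^2+h^2\le r_w^2h\}$ is the ball of diameter $r_w^2$ resting on $p_w$. It misses $B_v$, so $r_w<1$. Also by \eqref{eq:sphere},
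\begin{equation}\label{eq:f}
F_v=\{s\ge f_v(\xi)\},\qquad\text{where}\quad f_v(\xi)=\sup_{w\ne v}\,\bigl(r_w^2-|\xi-p_w|^2\bigr).
\end{equation}

\begin{prop}\label{prop:K}
The set $\Pi_v=K\cap F_v$ is the graph $\{s=f_v(\xi)\}$, and $e^{-2D}\le f_v\le1$. The faces of $C$ in $K$ are compact Euclidean polytopes with respect to $Q$, and they fall into finitely many $\Gamma$-orbits. The projection $\xi:\Pi_v\to E_v$ is a homeomorphism, isometric on each cell.
\end{prop}

\begin{proof}
The bounds follow from Proposition~\ref{prop:C} and $r_w<1$. So only those $w$ with $r_w\ge e^{-D}$ and $|\xi-p_w|<1$ matter in \eqref{eq:f}. By (H2), there are finitely many of these as $\xi$ ranges over a bounded set. Thus $f_v$ is locally the maximum of finitely many terms, and \eqref{eq:sphere} shows that $\Pi_v$ is its graph.

The region where the term indexed by $w$ is maximal is bounded. It is cut out by affine inequalities, because any two terms differ by an affine function. So it is a compact convex polytope, and it is the projection of $F_v\cap F_w$. The projection is isometric by \eqref{eq:coord}, and (H1) gives the finiteness.
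\end{proof}

The resulting tiling of $E_v$ is the power diagram \cite{Au} of the points $p_w$ with radii $r_w$.

\section{The canonical choice of cusps}\label{sec:canon}

We follow \cite{Ai}. Expand each cusp neighbourhood, ignoring the others, until it first touches itself. Then shrink all of them by the same distance $\ell$. The values of $\ell$ that give a cusp system form a half-line, with infimum $\ell_0$, say. We take $\ell=\ell_0+1$. Any other admissible value would only rescale $V$, $C$ and the Euclidean metrics below.

This cusp system depends only on the hyperbolic metric, which is unique up to isometry by Mostow--Prasad rigidity \cite{Pr}. No further choices are made in what follows.

\section{Euclidean structures: the construction}

Define $u\ge0$ on $F_v$ by $s=e^{2u}f_v(\xi)$. Then $(\xi,u)$ identifies $F_v$ with $E_v\times[0,\infty)$, and $\Pi_v$ with $E_v\times\{0\}$. Give $F_v$ the product metric
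\[
g_0=|d\xi|^2+du^2 .
\]
On each cell of $K$ this is the metric given by $Q$, whichever facet we use. So the half-spaces fit together to give a $\Gamma$-invariant length metric on $\partial C$. Call this space $X$, and put $T_i=E_v/\Gamma_v$ for $v$ in the $i$th orbit. This is isometric to the boundary of the $i$th cusp neighbourhood.

\begin{thm}\label{thm:exist}
For every cusp system:
\begin{itemize}
\item $M=X/\Gamma$ is complete. It is obtained from $\coprod T_i\times[0,\infty)$ by identifying convex polytopes, which tile the $T_i\times\{0\}$, isometrically in pairs.
\item $K/\Gamma$ is a spine of $M$, with universal cover $K$.
\item The singular set is the $(n-2)$-skeleton of $K/\Gamma$, which is finite and connected. The cone angle at an $(n-2)$-cell is $k\pi$, where $k\ge3$ is the number of $(n-1)$-cells around it.
\end{itemize}
\end{thm}

\begin{proof}
The function $u$ is proper and $1$-Lipschitz on $M$, so $M$ is complete. The facets of a convex polyhedron are glued along their common faces of codimension one. The tiles of the $T_i$ therefore correspond to the orbits of ordered pairs $(v,w)$ with $\dim(F_v\cap F_w)=n-1$, and $(v,w)$ is glued to $(w,v)$. These two orbits are distinct, since an element of $\Gamma$ exchanging $v$ and $w$ would fix the timelike vector $v+w$, and hence a point of $\Hy^n$.

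Shrinking $u$ to $0$ is an equivariant strong deformation retraction of $X$ onto $K$. So $K$ is contractible and $K/\Gamma$ is a spine. In particular the skeleta of positive dimension are connected.

At an interior point of an $(n-1)$-cell, two half-spaces meet and $X$ is flat. A transverse section of $C$ at an $(n-2)$-cell is the cone on a convex polygon with $k\ge3$ sides. Each of the $k$ facets there is a half-space and contributes the angle $\pi$.
\end{proof}

Let $\rho:X\to K$ be the retraction $(\xi,u)\mapsto(\xi,0)$. By \eqref{eq:coord} and Proposition~\ref{prop:K},
\begin{equation}\label{eq:rho}
\rho\text{ maps a straight segment }[x,y]\subset F_v\text{ to a path of length }\sqrt{Q(y-x)}.
\end{equation}

\section{Euclidean structures: the CAT(0) inequality}\label{sec:cat}

Let $d$ be the length metric of $K$. We first show that distances in $K$ are no longer than Minkowski chords.

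\begin{lem}\label{lem:chord}
For $x,y\in K$ we have $d(x,y)^2\le Q(y-x)$.
\end{lem}

\begin{proof}
Write points as $x=(x_0,\bar x)$. Each inequality defining $C$ bounds $x_0$ below by an affine function of $\bar x$, and $C+J\subset C$ by \eqref{eq:J}. So $\partial C$ is a graph over all of $\R^n$. Lift the segment $[\bar x,\bar y]$ to this graph. The lift is a polygonal path with each edge in a facet. Its edge vectors $(\alpha_k,\Delta_k)$ satisfy $|\alpha_k|\le|\Delta_k|$, by \eqref{eq:coord}, and
\[
\textstyle\sum\alpha_k=y_0-x_0,\qquad \sum|\Delta_k|=|\bar y-\bar x| .
\]
Apply $\rho$ to this path. By \eqref{eq:rho} and Cauchy--Schwarz,
\[
d(x,y)^2\le\Bigl(\sum\sqrt{|\Delta_k|^2-\alpha_k^2}\Bigr)^2
\le\Bigl(\sum(|\Delta_k|-\alpha_k)\Bigr)\Bigl(\sum(|\Delta_k|+\alpha_k)\Bigr)=Q(y-x).\qedhere
\]
\end{proof}

It follows that geodesics turn towards the future.

\begin{lem}\label{lem:corner}
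Let $Q(a)=Q(b)=1$ and $\eta>0$. Suppose that $y$, $y+\eta a$ and $y+\eta b$ lie in $K$, and that $d(y+\eta a,y+\eta b)=2\eta$. Then $a+b\in J$. In particular, at each corner of a geodesic of $K$ the velocity jumps by a vector in $J$.
\end{lem}

\begin{proof}
Lemma~\ref{lem:chord} gives $Q(a-b)\ge4$. So $Q(a+b)=4-Q(a-b)\le0$, and $a+b$ lies in $J$ or in $-J$. The point $y$ lies in two facets $F_v$ and $F_w$. Since $y+\eta a$ and $y+\eta b$ lie in $C$, we have $\ip{a+b}{v+w}\le0$. The vector $v+w\in J$ is timelike, so $a+b\in J$ by \eqref{eq:J}. For the last assertion, let $a$ be the outgoing velocity and $-b$ the incoming one.
\end{proof}

The next lemma does not involve $K$.

\begin{lem}\label{lem:closed}
Let $c:\R\to\R^{n,1}$ be continuous with period $L>0$. Suppose that, apart from finitely many corners in each period, $c$ is smooth with $Q(c)=Q(c')=1$ and $c''=-c$. If at each corner $c'$ jumps by a vector in $J$, then $L\ge2\pi$.
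\end{lem}

\begin{proof}
Extend $\ip\cdot\cdot$ to a Hermitian form $(\cdot,\cdot)$ on $\C^{n+1}$, linear in the first variable. Put
\[
z=c+ic',\qquad \zeta(t)=e^{it}z(t).
\]
Between corners $z'=-iz$, so $\zeta$ is constant there.

Suppose that $\ell=L/2<\pi$. Shift the parameter so that neither $0$ nor $\ell$ is a corner. Let $t_1<\dots<t_m$ be the corners in $(0,\ell)$, and let $\mu_j\in J$ be the jump of $c'$ at $t_j$. On $[0,\ell]$ the function $\zeta$ takes successive values $\zeta_0,\dots,\zeta_m$, with jumps $\delta_j=\zeta_j-\zeta_{j-1}=ie^{it_j}\mu_j$. Hence
\[
(\zeta_0,\zeta_m)=(\zeta_0,\zeta_0)+\sum_j(\zeta_{j-1},\delta_j)-\sum_{k<j}(\delta_k,\delta_j).
\]
The velocities $c'(t_j-)$ and $c'(t_j-)+\mu_j$ are both unit vectors orthogonal to $c(t_j)$. So $\ip{c(t_j)}{\mu_j}=0$ and $\ip{c'(t_j-)}{\mu_j}=-\frac12Q(\mu_j)$. The three kinds of term are therefore
\[
(\zeta_0,\zeta_0)=2,\qquad(\zeta_{j-1},\delta_j)=-\tfrac12Q(\mu_j),\qquad(\delta_k,\delta_j)=e^{i(t_k-t_j)}\ip{\mu_k}{\mu_j}.
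\]
Multiplying by $e^{i\ell}$, we obtain
\begin{equation}\label{eq:key}
\bigl(z(0),z(\ell)\bigr)=\Bigl(2-\tfrac12\sum_jQ(\mu_j)\Bigr)e^{i\ell}+\sum_{k<j}\bigl(-\ip{\mu_k}{\mu_j}\bigr)\,e^{i(\ell-t_j+t_k)} .
\end{equation}
By \eqref{eq:J}, every coefficient is nonnegative and the first is at least $2$. Every angle lies in $(0,\pi)$. So $(z(0),z(\ell))$ has positive imaginary part.

The same argument on the other half of the curve shows that $(z(\ell),z(2\ell))$ has positive imaginary part. But $z(2\ell)=z(0)$, so these two numbers are complex conjugates. This is a contradiction.
\end{proof}

\begin{thm}\label{thm:cat}
For every cusp system, $K$ and $X$ are CAT(0).
\end{thm}

\begin{proof}
\emph{The spine.} Let $c$ be an isometrically embedded circle in $\Lk(\sigma)$, parametrized by arc length. By (C1) it consists of finitely many great circle arcs, so it satisfies the equations of Lemma~\ref{lem:closed}. Consider a corner, say at $t=0$, and put $e=c(0)$, $a=c'(0+)$ and $b=-c'(0-)$. For small $\varepsilon>0$ and $\theta=\arctan\varepsilon$,
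\[
e+\varepsilon a=\sqrt{1+\varepsilon^2}\;c(\theta),\qquad e+\varepsilon b=\sqrt{1+\varepsilon^2}\;c(-\theta).
\]
The points $c(\pm\theta)$ are at distance $2\theta$ in the link. Take $x$ in the relative interior of $\sigma$, and put $y=x+\lambda e$ with $\lambda>0$ small. By (C1),
\[
d(y+\lambda\varepsilon a,\ y+\lambda\varepsilon b)=2\lambda\sqrt{1+\varepsilon^2}\,\sin\theta=2\lambda\varepsilon .
\]
Lemma~\ref{lem:corner} shows that the jump $a+b$ of $c'$ lies in $J$. By Lemma~\ref{lem:closed}, $c$ has length at least $2\pi$. Since $K$ is simply connected, it is CAT(0) by (C2).

\emph{The planes $\Pi_v$.} Let $\gamma$ be a geodesic of $K$ with both ends in $\Pi_v$. The piecewise linear function $\ip{\gamma(t)}v$ is concave, by Lemma~\ref{lem:corner} and \eqref{eq:J}. It is at most $-1$ everywhere and equals $-1$ at both ends, so it is constant. Thus $\gamma$ stays in $\Pi_v$. So $\Pi_v$ is closed and convex in $K$, and $\xi:(\Pi_v,d)\to E_v$ is an isometry by Proposition~\ref{prop:K}.

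\emph{The manifold.} Enumerate $V$ and attach the half-spaces $F_v$ to $K$ along the $\Pi_v$, one at a time. By (C3) each stage is CAT(0) and sits isometrically in the next. A compact subset of $X$ meets only finitely many facets, so it lies in some stage. Hence each stage sits isometrically in $X$, and each geodesic triangle of $X$ lies in one of them. So $X$ is CAT(0).
\end{proof}

\section{Deforming the hyperbolic metric to the CAT(0) metric}

In the upper half-space model, the Ford domain $F_v$ is the region above the hemispheres $|\xi-p_w|^2+h^2=r_w^2$. By Pythagoras' theorem, the map $(\xi,h)\mapsto(\xi,\sqrt{h^2+\tau^2})$ sends a hemisphere of radius $r$ into the concentric one of radius $\sqrt{r^2+\tau^2}$. So it sends $F_v$ onto the convex hyperbolic polyhedron
\[
F_v^\tau=\{(\xi,h):h^2\ge f_v(\xi)+\tau^2\},
\]
taking faces to faces.

For $0<t\le1$ let $\tau^2=t^{-2}-1$. Parametrize $F_v^\tau$ by $h=e^{tu}\sqrt{f_v+\tau^2}$, with $u\ge0$, and multiply its metric by $t^{-2}$. The result is
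\begin{equation}\label{eq:gt}
g_t=\frac{e^{-2tu}}{q_t}\,|d\xi|^2+\Bigl(du+\frac{t\,df_v}{2q_t}\Bigr)^2,\qquad q_t=1-t^2+t^2f_v .
\end{equation}
This formula also makes sense at $t=0$, where it gives the product metric $g_0$.

\begin{thm}\label{thm:deform}
For $0\le t\le1$, formula \eqref{eq:gt} defines a complete metric on $M$ that has constant curvature $-t^2$ off the $(n-2)$-skeleton of the spine. The metric $g_1$ is the hyperbolic one and $g_0$ is the CAT(0) one. The distance functions vary continuously with $t$, uniformly on compact sets.
\end{thm}

\begin{proof}
On a cell of $K$ we have $u=0$, $|d\xi|^2=Q(dx)$ and $f_v=-Q(x)$. So the restriction of $g_t$ to the cell does not depend on $v$. The rescaled polyhedra are therefore glued isometrically and equivariantly along totally geodesic faces, which gives the statement about curvature. At $t=1$ we have $h^2=s$, which gives the original metric.

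Let $\beta_t=u+(\log q_t)/2t$ for $t>0$, and let $\beta_0=u$. These are continuous functions on $M$. The last term of \eqref{eq:gt} is $d\beta_t^2$, so $\beta_t$ is $1$-Lipschitz for $g_t$. Concavity of the logarithm gives $-2Dt^2\le\log q_t\le0$, so $|\beta_t-u|\le D$. Since $u$ is proper, the $g_t$-balls of a given centre and radius lie in one compact set for all $t$. This proves completeness. It also proves continuity, because the coefficients of \eqref{eq:gt} are jointly continuous in $t$ and $(\xi,u)$ on the prism over each closed tile.
\end{proof}

\section{Weighted points: recovering the hyperbolic metric}

Let $v$ belong to the $i$th orbit. Each tile $P_{i,j}$ of $T_i$ comes from a face $F_v\cap F_w$, with $w$ determined up to $\Gamma_v$. Let $p_{i,j}\in T_i$ be the image of $p_w$, and give it the weight $r_{i,j}=r_w\in(0,1)$.

\begin{thm}\label{thm:weights}
The finitely many weighted points $(p_{i,j},r_{i,j})$ determine the tilings of the $T_i$ and the hyperbolic metric on $M$.
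\end{thm}

\begin{proof}
The tiles cover $E_v$, so the maximum in \eqref{eq:f} is always attained at a lift of some $p_{i,j}$. Hence the tiling is the power diagram of these lifts, and $f_v$ descends to the function
\[
f(\xi)=\max_j\,\bigl(r_{i,j}^2-\operatorname{dist}_{T_i}(\xi,p_{i,j})^2\bigr)
\]
on $T_i$. By \eqref{eq:gt}, the hyperbolic metric on $T_i\times(0,\infty)\subset M$ is
\[
g_1=\frac{e^{-2u}}{f}\,|d\xi|^2+\Bigl(du+\frac{df}{2f}\Bigr)^2 .
\]
These cusps are dense in $M$, so they determine the metric everywhere.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}, and of its analogue in every dimension $n\ge3$.

\end{document}
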